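\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\de}{\,\mathrm{d}}
\numberwithin{equation}{section}

\title[Fractional bubble towers: a short proof]{A short proof of the bubble-tower behavior of sign-changing solutions to fractional semilinear problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cora and Iacopetti on least energy radial sign-changing solutions of
\[
(-\Delta)^s u=|u|^{2^*_s-2-\ep}u\ \text{ in }B_R,\qquad u=0\ \text{ in }\R^n\setminus B_R,
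\]
as $\ep\to0^+$. Evaluating the equation at a maximum point of the positive or of the negative part gives an integral inequality, which forces that part to converge to a standard bubble after rescaling. The argument works for all $s\in(0,1)$ and $n>2s$. In particular it locates the blow-up point of the negative part also for $s\le\frac12$, a case which had been left open.
\end{abstract}

\maketitle

\section{Introduction}

Fix $s\in(0,1)$, an integer $n>2s$ and a ball $B_R\subset\R^n$ centered at the origin. We are concerned with the problem
\begin{equation}\label{P}
\begin{cases}
(-\Delta)^s u=|u|^{2^*_s-2-\ep}u&\text{in }B_R,\\
u=0&\text{in }\R^n\setminus B_R,
\end{cases}
\end{equation}
where $2^*_s:=\frac{2n}{n-2s}$ and $\ep\to0^+$.

Positive least energy solutions of almost critical problems blow up at a single point. This is due to Han and Rey \cite{Han,Rey} for the Laplacian, and to Choi, Kim and Lee \cite{CKL} for the spectral fractional Laplacian. For the operator in \eqref{P} we refer to Palatucci and Pisante \cite{PP} and to the sharp analysis of De Marchis, Ianni and Salda\~na \cite{DIS}. A sign-changing solution can instead form a tower, that is, a sum of bubbles with a common center and different scales; for the Laplacian see \cite{BEP,PW}.

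Building on their work \cite{CI18} on the fractional Brezis--Nirenberg problem, Cora and Iacopetti \cite[Theorem 1.1]{CI19} showed that least energy radial sign-changing solutions of \eqref{P} behave in this way. Their proof rests on energy expansions for two overlapping truncated bubbles and on a blow-up analysis at the maximum of $|u|$. The limit problem is then studied by means of the strong maximum principle and moving planes, and the Pohozaev identity enters the study of $u(0)$. The negative part is located through the fractional Strauss inequality, which needs $s>\frac12$. The case $s\le\frac12$ is raised as a question in \cite{CI19}, and the theorem is still quoted with this restriction in \cite{ADQ}.

\medskip

Here we prove the theorem by a shorter route, on which the restriction does not arise. Below, $U$ is the standard bubble with $U(0)=\max U=1$, see \eqref{bubble}, and
\[
\beta_\ep:=\frac{2}{n-2s}-\frac{\ep}{2s}.
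\]

\begin{theorem}\label{main}
Let $s\in(0,1)$ and $n>2s$. Let $(u_\ep)_\ep$ be least energy radial sign-changing solutions of \eqref{P}, with the sign chosen so that $u_\ep(0)\ge0$. Put $M^\pm_\ep:=|u_\ep^\pm|_\infty$ and $\lambda_\ep^\pm:=(M_\ep^\pm)^{\beta_\ep}$. Then $u_\ep(0)>0$ for small $\ep$, and as $\ep\to0^+$:
\begin{itemize}
\item[(i)] $M_\ep^\pm\to+\infty$;
\item[(ii)] $M_\ep^+/M_\ep^-\to+\infty$;
\item[(iii)] $x_\ep\to0$ whenever $u_\ep(x_\ep)=M_\ep^+$;
\item[(iv)] $u_\ep(\cdot/\lambda_\ep^+)/M_\ep^+\to U$ in $C^{0,\alpha}_{loc}(\R^n)$ for every $0<\alpha<\min\{1,2s\}$;
\item[(v)] $y_\ep\to0$ whenever $|u_\ep(y_\ep)|=M_\ep^-$;
\item[(vi)] $u_\ep^\pm(\cdot/\lambda_\ep^\pm)/M_\ep^\pm\to U$ in $\D^s(\R^n)$, for both signs.
\end{itemize}
\end{theorem}

Statements (i)--(iv), together with (v) for $s>\frac12$, make up \cite[Theorem 1.1]{CI19}. The rest comes out of the same argument. We use no result of \cite{CI18,CI19}, and we do not discuss their theorems on the number of sign changes.

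The idea is to blow up $u_\ep^+$ and $u_\ep^-$ separately, although neither solves the equation. Let $w$ be one of them, rescaled around a maximum point so that $0\le w\le w(0)=1$. The equation at that one point gives
\begin{equation}\label{idea}
C_{n,s}\int_{\R^n}\frac{1-w(x)}{|x|^{n+2s}}\de x\le1,
\end{equation}
because the other part contributes with a favorable sign. By Fatou's lemma, \eqref{idea} passes to the limit. Since the kernel is not integrable at the origin, the limit cannot be zero. The functions $w$ are almost optimal in the Sobolev inequality, so the limit is a bubble, and \eqref{idea} also fixes its height, center and width. No limit equation has to be derived, and the nodal components play no role. The energy bound needs no expansions either, since we choose the test functions before letting $\ep\to0^+$.

Several ingredients are borrowed. Extracting integral information from a non-local operator at a contact point is a familiar device in regularity theory, see Caffarelli and Silvestre \cite{CS} and Constantin and Vicol \cite{CV}. The compactness of optimizing sequences with a nonzero weak limit is the argument of Brezis and Lieb \cite{BL,Lieb}. As in \cite{CI19}, we test the energy with two concentric profiles, split it evenly between $u_\ep^+$ and $u_\ep^-$, and use the positivity of the bubble to keep the negative part away from the smallest scale.

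\medskip

Section 2 lists the standard facts that we need. Section 3 computes the limit of the energy, and Section 4 contains the blow-up argument and the proof of Theorem \ref{main}.

\section{Notation and preliminaries}

We write $q:=2^*_s$ and $p:=q-\ep\in(2,q)$, so that $\beta_\ep=\frac{p-2}{2s}$. Moreover $u^\pm:=\max\{\pm u,0\}$, and $|\cdot|_r$ is the norm of $L^r(\R^n)$.

\subsection{Function spaces and bubbles}
With the usual constant $C_{n,s}>0$, let
\[
(-\Delta)^su(x):=C_{n,s}\,P.V.\!\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\de y,\qquad
\|u\|_s^2:=\frac{C_{n,s}}2\iint\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\de x\de y .
\]
The space $\D^s(\R^n):=\{u\in L^q(\R^n)\,;\,\|u\|_s<\infty\}$ is a Hilbert space, with scalar product $(\cdot,\cdot)_s$. Its bounded sequences have subsequences converging weakly and a.e.\ (see \cite{DPV}). We denote by $X_0^s(B_R)$ the subspace of functions vanishing outside $B_R$. Replacing $u$ by $u(\lambda\,\cdot)$ multiplies both $\|u\|_s^2$ and $|u|_q^2$ by $\lambda^{2s-n}$. If $f,g\ge0$ and $fg=0$, then
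\begin{equation}\label{cross}
-(f,g)_s=C_{n,s}\iint\frac{f(x)g(y)}{|x-y|^{n+2s}}\de x\de y\ge0.
\end{equation}
The function $|x|^{2s-n}$ is a multiple of the fundamental solution, so $(-\Delta)^s|x|^{2s-n}=0$ for $x\neq0$.

Let $S$ be the best constant in the Sobolev inequality $S|u|_q^2\le\|u\|_s^2$, and put $A:=S^{\frac n{2s}}=S^{\frac q{q-2}}$. For a suitable $\mu=\mu(n,s)>0$, the standard bubble
\begin{equation}\label{bubble}
U(x):=\big(1+|x|^2/\mu^2\big)^{-\frac{n-2s}2}\quad\text{satisfies}\quad(-\Delta)^sU=U^{q-1},\quad\|U\|_s^2=|U|_q^q=A .
\end{equation}
By Lieb's theorem \cite{Lieb} (see also \cite{CT}), equality holds in the Sobolev inequality exactly for the functions $c\,U(\kappa(\cdot-x_0))$ with $c\in\R$, $\kappa>0$, $x_0\in\R^n$.

\subsection{Sign-changing solutions and their regularity}
The radial nodal Nehari set $\mathcal M_\ep$ consists of the radial $u\in X_0^s(B_R)$ such that $u^\pm\not\equiv0$ and
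\begin{equation}\label{nehari}
\|u^\pm\|_s^2-(u^+,u^-)_s=|u^\pm|_p^p .
\end{equation}
These identities are obtained by testing \eqref{P} with $u^\pm$. As in \cite{CI19}, a \emph{least energy radial sign-changing solution} is a weak solution of \eqref{P} which minimizes $\frac12\|u\|_s^2-\frac1p|u|_p^p$ over $\mathcal M_\ep$; for existence see \cite{TWW} and \cite[Sect.~2]{CI19}. On $\mathcal M_\ep$ this energy equals $(\frac12-\frac1p)|u|_p^p$. Hence $u_\ep$ minimizes $|u|_p^p$ over $\mathcal M_\ep$.

We need two regularity facts.
\begin{itemize}
\item[(R1)] Weak solutions of \eqref{P} are bounded (by Moser iteration, \cite[Theorem 3.2]{IMS}). Hence they belong to $C^{0,s}(\R^n)$ and to $C^\gamma_{loc}(B_R)$ for all $\gamma<1+2s$ \cite[Corollary 1.6]{RS}. In particular the equation holds at every point of $B_R$.
\item[(R2)] If $w$ is bounded and continuous, $(-\Delta)^sw=g$ in $B_2(x_0)$ and $0<\alpha<\min\{1,2s\}$, then
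\[
\|w\|_{C^{0,\alpha}(\overline{B_{1/2}(x_0)})}\le C(n,s,\alpha)\big(|w|_\infty+\|g\|_{L^\infty(B_2(x_0))}\big).
\]
This is \cite[Proposition 2.3]{RS}, applied to the mollifications of $w$.
\end{itemize}

\section{Asymptotics of the energy}

We start with the upper bound.

\begin{lemma}\label{upper}
It holds that $\limsup_{\ep\to0^+}|u_\ep|_p^p\le2A$.
\end{lemma}

\begin{proof}
For $\delta>0$, the radial function $\varphi_\delta:=(U-U(\cdot/\delta)-\delta)^+$ is continuous and vanishes near the origin and near infinity. Since $t\mapsto(t-\delta)^+$ is $1$-Lipschitz, $\|\varphi_\delta\|_s\le(1+\delta^{\frac{n-2s}2})\|U\|_s$. By dominated convergence, $|\varphi_\delta|_q\to|U|_q$ as $\delta\to0^+$. Thus, given $\eta>0$, dilating and normalizing some $\varphi_\delta$ we get a radial $0\le\varphi\in C_c(B_R\setminus\{0\})$ with
\[
|\varphi|_q=1,\qquad m:=\|\varphi\|_s^2<S+\eta .
\]
The function $\psi:=\tau^{-\frac{n-2s}2}\varphi(\cdot/\tau)$ also has $|\psi|_q=1$ and $\|\psi\|_s^2=m$. As $\tau\to0^+$, its support shrinks to the origin and $|\psi|_1\to0$. By \eqref{cross} we can therefore fix $\tau\in(0,1)$ such that $\varphi\psi=0$ and $k:=-(\varphi,\psi)_s\in[0,\eta)$.

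For $a,t>0$, the function $a(\varphi-t\psi)$ belongs to $\mathcal M_\ep$ if and only if
\[
a^{p-2}|\varphi|_p^p=m+kt,\qquad (at)^{p-2}|\psi|_p^p=m+k/t .
\]
Eliminating $a$, we have to solve
\[
t^{p-2}\,\frac{m+kt}{m+k/t}=\frac{|\varphi|_p^p}{|\psi|_p^p}.
\]
The left-hand side is continuous in $t$. It is at most $t^{p-2}$ for $t\le1$ and at least $t^{p-2}$ for $t\ge1$. The right-hand side tends to $1$ as $\ep\to0^+$. So there is a solution $t_\ep\to1$, and the corresponding $a_\ep$ satisfies $a_\ep^{p-2}\to m+k$. By minimality,
\[
|u_\ep|_p^p\le a_\ep^p\big(|\varphi|_p^p+t_\ep^p|\psi|_p^p\big)\to2(m+k)^{\frac q{q-2}}\le2(S+2\eta)^{\frac q{q-2}} .
\]
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

Consequently each of the two parts is almost optimal in the Sobolev inequality.

\begin{lemma}\label{split}
As $\ep\to0^+$, the quantities $S|u_\ep^\pm|_q^2$, $\|u_\ep^\pm\|_s^2$ and $|u_\ep^\pm|_p^p$ all tend to $A$. In particular, $M_\ep^\pm$ is bounded away from zero.
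\end{lemma}

\begin{proof}
Let $v=u_\ep^\pm$. By Sobolev's inequality, \eqref{cross}, \eqref{nehari} and H\"older's inequality,
\[
S|v|_q^2\le\|v\|_s^2\le|v|_p^p\le|B_R|^{\ep/q}|v|_q^p .
\]
Comparing the first and last terms gives $\liminf|v|_q^{q-2}\ge S$, that is, $\liminf S|v|_q^2\ge A$. Thus $\liminf|v|_p^p\ge A$ for both signs, and Lemma \ref{upper} forces $|v|_p^p\to A$. The other two limits follow from the same chain. Finally, $|v|_p^p\le|B_R|(M_\ep^\pm)^p$.
\end{proof}

\section{Asymptotics of the solutions}

The next proposition is the core of the proof. The main case is that of maximum points $z_\ep$, for which $h_\ep\equiv1$. A second choice of $h_\ep$ will replace the Strauss inequality.

\begin{proposition}\label{profile}
Along a sequence $\ep\to0^+$, let $v_\ep$ be $u_\ep^+$ or $u_\ep^-$, and let $z_\ep\in B_R$ be such that $N_\ep:=v_\ep(z_\ep)$ is bounded away from zero. Set
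\[
\lambda_\ep:=N_\ep^{\beta_\ep},\qquad w_\ep(x):=\frac1{N_\ep}\,v_\ep\Big(z_\ep+\frac x{\lambda_\ep}\Big).
\]
Suppose that $w_\ep\le h_\ep$ in $\R^n$, where $h_\ep$ is smooth near $0$, $h_\ep(0)=1$, $(-\Delta)^sh_\ep(0)=0$ and $h_\ep\to1$ a.e. Then
\[
w_\ep\to U\ \text{ in }\D^s(\R^n),\qquad N_\ep\to+\infty,\qquad\lambda_\ep z_\ep\to0 .
\]
\end{proposition}

\begin{proof}
The passage from $v_\ep$ to $w_\ep$ multiplies both $\|\cdot\|_s^2$ and $|\cdot|_q^2$ by $N_\ep^{-\ep\frac{n-2s}{2s}}\le1+o(1)$. So Lemma \ref{split} gives
\begin{equation}\label{opt}
\limsup\|w_\ep\|_s^2\le A,\qquad\|w_\ep\|_s^2-S|w_\ep|_q^2\to0 .
\end{equation}
Passing to a subsequence, we assume that $w_\ep\to W$ weakly in $\D^s(\R^n)$ and a.e. Note that $0\le W\le1$.

\medskip\noindent\textbf{Step 1.} \emph{$W\not\equiv0$.}
Let $f_\ep:=\pm u_\ep(z_\ep+\cdot/\lambda_\ep)/N_\ep$, with the sign for which $f_\ep^+=w_\ep$. Then $f_\ep\le w_\ep\le h_\ep$ and $f_\ep(0)=1$. Since $\lambda_\ep^{2s}=N_\ep^{p-2}$, the equation at $z_\ep$, which holds by (R1), reads $(-\Delta)^sf_\ep(0)=1$. Therefore
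\[
1=(-\Delta)^s(f_\ep-h_\ep)(0)=C_{n,s}\int_{\R^n}\frac{h_\ep-f_\ep}{|x|^{n+2s}}\de x\ge C_{n,s}\int_{\R^n}\frac{h_\ep-w_\ep}{|x|^{n+2s}}\de x .
\]
The integrands are nonnegative, so no principal value is needed, and Fatou's lemma yields
\begin{equation}\label{key}
C_{n,s}\int_{\R^n}\frac{1-W(x)}{|x|^{n+2s}}\de x\le1 .
\end{equation}
For $W\equiv0$ the integral would diverge.

\medskip\noindent\textbf{Step 2.} \emph{The convergence is strong and $W$ is a Sobolev extremal.}
Let $a:=|W|_q>0$. Along a further subsequence, $|w_\ep-W|_q\to b$ and $\|w_\ep-W\|_s\to d$. Weak convergence gives $\|w_\ep\|_s^2\to\|W\|_s^2+d^2$, and the Brezis--Lieb lemma \cite{BL} gives $|w_\ep|_q^q\to a^q+b^q$. By \eqref{opt} and Sobolev's inequality,
\[
S(a^q+b^q)^{2/q}=\|W\|_s^2+d^2\ge S(a^2+b^2).
\]
As $q>2$ and $a>0$, this is possible only if $b=0$. It then follows that $d=0$ and $\|W\|_s^2=Sa^2$.

\medskip\noindent\textbf{Step 3.} \emph{$W=U$.}
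By Lieb's theorem, $W=c\,U(\kappa(\cdot-x_0))$ with $c,\kappa>0$. Since $W$ is continuous and the integral in \eqref{key} is finite, $W(0)=1$. Together with $W\le1$, this gives $x_0=0$ and $c=1$. The left-hand side of \eqref{key} is now $\kappa^{2s}(-\Delta)^sU(0)=\kappa^{2s}$, so $\kappa\le1$. On the other hand $\kappa^{2s-n}A=\|W\|_s^2\le A$ by \eqref{opt}, so $\kappa\ge1$. Thus $W=U$. The limit does not depend on the subsequence, so the whole sequence converges.

\medskip\noindent\textbf{Step 4.} \emph{Conclusion.}
The function $w_\ep$ vanishes outside $B_{2\lambda_\ep R}$, while $U>0$ everywhere. Hence $\lambda_\ep\to+\infty$, and so $N_\ep\to+\infty$. Since $v_\ep$ is even, $w_\ep(x)=w_\ep(-x-2\lambda_\ep z_\ep)$. As $U$ is even too,
\[
|U-U(\cdot+2\lambda_\ep z_\ep)|_q\le2|w_\ep-U|_q\to0 .
\]
The continuous function $\xi\mapsto|U-U(\cdot+\xi)|_q$ vanishes only at $\xi=0$ and has a positive limit at infinity. We conclude that $\lambda_\ep z_\ep\to0$.
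\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Proof of} (i), (iii) \emph{and} (vi). Let $z_\ep^\pm\in B_R$ be any maximum point of $u_\ep^\pm$. By Lemma \ref{split}, Proposition \ref{profile} applies with $h_\ep\equiv1$ along every sequence $\ep\to0^+$. It gives
\begin{equation}\label{center}
M_\ep^\pm\to+\infty,\qquad\lambda_\ep^\pm z_\ep^\pm\to0 .
\end{equation}
This proves (i) and shows that $z_\ep^\pm\to0$, which contains (iii). The functions in (vi) are the translates $w_\ep(\cdot-\lambda_\ep^\pm z_\ep^\pm)$, so they converge to $U$ as well.

\medskip\noindent\emph{Proof of} (iv). Let $M_\ep:=|u_\ep|_\infty$, choose $\sigma_\ep\in\{1,-1\}$ with $\max(\sigma_\ep u_\ep)=M_\ep$, and set
\[
\tilde u_\ep:=\sigma_\ep\,u_\ep(\cdot/M_\ep^{\beta_\ep})/M_\ep .
\]
Then $|\tilde u_\ep|\le1$ in $\R^n$, and $|(-\Delta)^s\tilde u_\ep|=|\tilde u_\ep|^{p-1}\le1$ in balls which exhaust $\R^n$. By (R2) and the Arzel\`a--Ascoli theorem, every sequence $\ep\to0^+$ has a subsequence along which $\tilde u_\ep$ converges to some $V$ in $C^{0,\alpha}_{loc}(\R^n)$, for all $\alpha<\min\{1,2s\}$. By (vi) we have $V^+=U$, and since $U>0$ this means $V=U$. Hence $\tilde u_\ep\to U$ in $C^{0,\alpha}_{loc}(\R^n)$.

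In particular $\sigma_\ep u_\ep(0)>0$ for small $\ep$. As $u_\ep(0)\ge0$, it follows that $u_\ep(0)>0$, $\sigma_\ep=1$ and $M_\ep=M_\ep^+$. This is (iv).

\medskip\noindent\emph{Proof of} (ii). We have $\tilde u_\ep(\lambda_\ep^+z_\ep^-)<0$, whereas $\tilde u_\ep\to U>0$ locally uniformly. Thus $\lambda_\ep^+|z_\ep^-|\to+\infty$. But $\lambda_\ep^-|z_\ep^-|\to0$ by \eqref{center}. Therefore $(M_\ep^+/M_\ep^-)^{\beta_\ep}=\lambda_\ep^+/\lambda_\ep^-\to+\infty$, and (ii) follows.

\medskip\noindent\emph{Proof of} (v). The case $u_\ep(y_\ep)=-M_\ep^-$ is contained in \eqref{center}. For the points with $u_\ep(y_\ep)=+M_\ep^-$ it is enough, by (i), to show that $\max_x|x|^{n-2s}u_\ep^+(x)$ stays bounded as $\ep\to0^+$.

Let $z_\ep$ attain this maximum, put $N_\ep:=u_\ep^+(z_\ep)$ and $\lambda_\ep:=N_\ep^{\beta_\ep}$, and suppose that $|z_\ep|^{n-2s}N_\ep\to+\infty$ along a sequence. Then $N_\ep\to+\infty$. Moreover $\lambda_\ep|z_\ep|\to+\infty$, because $\beta_\ep\ge\frac1{n-2s}$ for small $\ep$. By the choice of $z_\ep$, the rescaled function $w_\ep$ of Proposition \ref{profile} satisfies
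\[
w_\ep(x)\le h_\ep(x):=\Big(\frac{|\lambda_\ep z_\ep|}{|\lambda_\ep z_\ep+x|}\Big)^{n-2s}.
\]
Here $h_\ep(0)=1$ and $h_\ep\to1$ pointwise. Also $(-\Delta)^sh_\ep(0)=0$, since $h_\ep$ is a multiple of the fundamental solution with pole at $-\lambda_\ep z_\ep\ne0$. Proposition \ref{profile} then gives $\lambda_\ep z_\ep\to0$, a contradiction.
\end{proof}

\begin{remark}
Minimality was used only in Lemma \ref{upper}, and apart from that lemma radial symmetry was used only through evenness, in Step 4. Hence Theorem \ref{main} holds for every family of even sign-changing solutions of \eqref{P} with $\limsup_{\ep\to0^+}\|u_\ep\|_s^2\le2S^{\frac n{2s}}$.
\end{remark}

\end{document}
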